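# Noncommutative spacetime symmetries beyond Lie algebras: a classification in covariant quantum mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-particle models with Lie-type noncommutative coordinates are known to reduce to the Minkowski model by a change of variables, provided that their momenta commute and their symmetry generators close a Lie algebra. We remove these hypotheses and allow arbitrary phase-space commutators. Assuming only that the Poincaré charges have conserved deformations, we classify all scalar models to all orders in the deformation parameters. Each is equivalent to an explicit normal form labelled by a unique even function $\psi$. Minkowski spacetime corresponds to constant $\psi$, and (anti-)de Sitter spacetime to quadratic $\psi$. There is also an infinite family of maximally symmetric models whose charges cannot be made to close any Lie algebra. We further prove that at fixed nonzero curvature every maximally symmetric deformation amounts to a change of variables and a relabelling of the mass.

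## 1 Introduction

Many attempts to model quantum gravity effects start from commutation relations such as

$$[\hat x^\mu,\hat x^\nu]=i\ell\,\Gamma^{\mu\nu}{}_\alpha\hat x^\alpha+i\ell^2\Theta^{\mu\nu},\tag{1}$$

where $\ell$ is a microscopic length. In covariant quantum mechanics [2], time and position are both operators, so (1) can be imposed on the coordinates of a single particle [3]. One can then ask how much of special relativity survives.

Moia [1] showed that the resulting models come from the Minkowski model, with its ordinary Poincaré transformations, by a change of variables. His argument uses three hypotheses:

1. The coordinates obey (1), and $[\hat p_\mu,\hat x^\nu]$ depends only on the momenta.
2. The momenta commute and generate translations.
3. The symmetry generators close a Lie algebra.

The third excludes nonlinear relations like those of $\kappa$-Poincaré [4], and is identified in [1] as the source of the disagreement with earlier work. The second excludes curved spacetimes, which are left there as an open problem.

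In this paper we drop all three. We only require that the hamiltonian constraint commute with some deformation of each Poincaré generator. We prove that a change of variables then brings the constraint to the form

$$H=G^{-1/2}\left[p^2+\psi\!\left(h+\tfrac12\right)\right]G^{1/2},\qquad h=\tfrac i2(q\cdot p+p\cdot q).\tag{2}$$

Here $q$ and $p$ are canonical, $\psi$ is a uniquely determined even function, and $G$ is an explicit operator built from $\psi$. Every $\psi$ occurs, and $\psi$ determines exactly when the conclusion of [1] holds.

Section 2 defines the models, and Section 3 collects the facts we need about the undeformed particle. Section 4 deals with the canonical algebra. The classification is proved in Section 5, and the symmetry algebras are computed in Section 6. Section 7 treats backgrounds of fixed nonzero curvature. The last two sections compare our results with earlier work and state their limits.

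## 2 Which deformed symmetries?

We work in $d\ge4$ spacetime dimensions and set $\hbar=1$. All deformation parameters, such as $\ell$ or a cosmological constant, are multiplied by a real formal variable $\varepsilon$. Series in $\varepsilon$ are formal, with polynomial coefficients at each order.

Let $\mathcal W$ be the Weyl algebra with self-adjoint generators obeying

$$[q^\mu,q^\nu]=0,\qquad[p_\mu,q^\nu]=i\delta_\mu^\nu,\qquad[p_\mu,p_\nu]=0,$$

and put $m_{\mu\nu}=q_\mu p_\nu-q_\nu p_\mu$.

A *deformed canonical algebra* is an associative $\mathbb C[[\varepsilon]]$-algebra $\mathcal V$ with involution, isomorphic to $\mathcal W[[\varepsilon]]$ as a module, such that $\mathcal V/\varepsilon\mathcal V=\mathcal W$. Concretely, it has self-adjoint generators with

$$[\hat x^\mu,\hat x^\nu]=O(\varepsilon),\qquad[\hat p_\mu,\hat x^\nu]=i\delta_\mu^\nu+O(\varepsilon),\qquad[\hat p_\mu,\hat p_\nu]=O(\varepsilon).\tag{3}$$

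The corrections may depend on both $\hat x$ and $\hat p$. They need only be consistent, meaning that ordered monomials remain a basis.

A *model* consists of such an algebra and a self-adjoint element $H$ that reduces to $p^2$ at $\varepsilon=0$. A particle of mass $m_0$ obeys the constraint $H=m_0^2$. Two models are *equivalent* if they are related by an isomorphism that is the identity at $\varepsilon=0$ and maps one $H$ to the other.

As in [1], a symmetry must leave $H$ invariant. We call a model *relativistic* if it contains self-adjoint charges with

$$[H,P_\mu]=[H,M_{\mu\nu}]=0,\qquad P_\mu\to p_\mu,\quad M_{\mu\nu}\to m_{\mu\nu}\quad\text{as }\varepsilon\to0.\tag{4}$$

Nothing is assumed about the commutators among the charges, and $P_\mu$ need not equal $\hat p_\mu$.

## 3 Covariant quantum mechanics

The algebra $\mathcal W$ acts faithfully on the space $\mathcal F$ of polynomials in $p$, with $q_\mu=-i\partial_\mu$ and $\partial_\mu=\partial/\partial p^\mu$. In this representation $m_{\mu\nu}=i(p_\mu\partial_\nu-p_\nu\partial_\mu)$ and $h=p\cdot\partial+d/2$. Note that $h^\dagger=-h$. The shifted Lorentz Casimir

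$$C=\tfrac12m_{\mu\nu}m^{\mu\nu}+(d/2-1)^2$$

satisfies $-p^2q^2=(h-1)^2-C$.

Let $\mathcal Y_l$ be the space of harmonic polynomials of degree $l$, and set $s=s_l=l+d/2-1$. Then

$$\mathcal F=\bigoplus_{j,l\ge0}(p^2)^j\mathcal Y_l,\qquad h=s+1+2j,\quad C=s^2\quad\text{on }(p^2)^j\mathcal Y_l.\tag{5}$$

We also identify $\mathcal W$ with commutative polynomials in $(q,p)$ by Weyl ordering. Then

$$[p_\mu,\cdot\,]=i\,\partial/\partial q^\mu,\qquad[p^2,\cdot\,]=2ie,\qquad e=p\cdot\partial/\partial q.$$

The operators $e$ and $q\cdot\partial/\partial p$ generate an $\mathfrak{sl}_2$ that commutes with the Lorentz algebra [5]. A polynomial of bidegree $(a,a')$ in $(q,p)$ has weight $a'-a$. Finite-dimensional $\mathfrak{sl}_2$ theory gives three facts:

- Vectors of positive weight lie in the image of $e$.
- The map $e$ is injective on vectors of negative weight.
- The zero weight space is the direct sum of the $\mathfrak{sl}_2$ invariants and its intersection with the image of $e$.

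Let $\mathcal Z\subset\mathcal W$ be the centralizer of $p^2$. Its Weyl symbols form the kernel of $e$, so they are sums of Killing tensors of flat space. Every such tensor is a polynomial in Killing vectors [6]. Induction on the degree gives the following known statement.

**Lemma 1.** *The algebra $\mathcal Z$ is generated by $p_\mu$ and $m_{\mu\nu}$.*

Write $V\simeq V'$ when $V-V'\in[p^2,\mathcal W]$, that is, when the difference is in the image of $e$. We now find all $V$ such that

$$[p_\mu,V]\simeq0,\qquad[m_{\mu\nu},V]\simeq0.\tag{6}$$

These conditions hold separately for each bihomogeneous component, so let $V$ have bidegree $(a,a')$. If $a'>a$, then $V\simeq0$.

If $a>a'$, write $\partial V/\partial q^\mu=eU_\mu$, with $U_\mu$ of bidegree $(a,a'-1)$, or zero if $a'=0$. Contracting with $p^\mu$ gives $e(V-p\cdot U)=0$. The weight is negative, so $V=p\cdot U$. Contracting with $q^\mu$ gives

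$$aV=e(q\cdot U)-p\cdot U.$$

Hence $(a+1)V=e(q\cdot U)$, and again $V\simeq0$.

If $a=a'$, we may take $V$ to be $\mathfrak{sl}_2$ invariant. Then $[m_{\mu\nu},V]$ is invariant and lies in the image of $e$, so it vanishes. Thus $V$ is a polynomial in $q^2$, $q\cdot p$ and $p^2$. These span the adjoint representation of $\mathfrak{sl}_2$, so $V$ is a polynomial in the discriminant $L=q^2p^2-(q\cdot p)^2$.

Every solution of (6) is therefore congruent to a unique polynomial in $L$. To change representatives, we use

$$e\left[q^2(q\cdot p)^{2k-1}\right]=(2k+1)(q\cdot p)^{2k}+(2k-1)L\,(q\cdot p)^{2k-2}.$$

Since $eL=0$, iteration gives $(i\,q\cdot p)^{2k}\simeq L^k/(2k+1)$. The Weyl symbol of the operator $(h+\frac12)^{2k}$ is Lorentz invariant, has weight zero, and has leading term $(i\,q\cdot p)^{2k}$. It is therefore congruent to a polynomial in $L$ of degree exactly $k$. We have proved:

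**Lemma 2.** *If $V$ satisfies (6), then $V\simeq\chi(h+\frac12)$ for a unique even polynomial $\chi$.*

## 4 Deformed canonical algebra

The relations (3) can always be made canonical. This is the well-known rigidity of the Weyl algebra [7]. We give the argument because we need a refinement of it.

Denote the $2d$ generators by $z^a$, and suppose that

$$[z^a,z^b]=i\omega^{ab}+i\varepsilon^nB^{ab}+O(\varepsilon^{n+1}),$$

where $\omega$ is the canonical symplectic matrix. At $\varepsilon=0$, the operators $\nabla^a=-i[z^a,\cdot\,]$ act on Weyl symbols as a complete set of partial derivatives. The Jacobi identity says that $B$ is a closed two-form. By the polynomial Poincaré lemma, $B^{ab}=\nabla^av^b-\nabla^bv^a$ with real $v^a$. Replacing $z^a$ by $z^a-\varepsilon^nv^a$ removes $B$, and we iterate.

Suppose that the momenta already commute. Then the momentum components $v_\mu$ are closed as a one-form in $q$, so $v_\mu=\nabla_\mu w$ for some real $w$. Using $v^a-\nabla^aw$ instead of $v^a$ leaves the momenta unchanged.

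Finally, if two canonical systems first differ by $\varepsilon^nv^a$, then $v$ is closed and $v^a=\nabla^aw$. Conjugation by $\exp(i\varepsilon^nw)$ removes the difference at that order.

**Lemma 3.** *Every deformed canonical algebra has self-adjoint canonical generators $(q,p)$ that identify it with $\mathcal W[[\varepsilon]]$. They are unique up to conjugation by a unitary $1+O(\varepsilon)$. Any commuting self-adjoint deformations of the momenta can be taken as the $p_\mu$.*

It remains to classify the elements $H=p^2+O(\varepsilon)$ satisfying (4), up to such conjugations.

## 5 Deformed Poincaré symmetries

We first construct a family of relativistic models, and then show that there are no others.

Call $\psi(u)$ *admissible* if it belongs to $\varepsilon\,\mathbb R[u^2][[\varepsilon]]$, and set

$$H_\pm=p^2+\psi\!\left(h\pm\tfrac12\right).$$

Since $\psi$ is real and even, and $hp_\mu=p_\mu(h+1)$, we have

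$$H_+^\dagger=H_-,\qquad p_\mu H_+=H_-p_\mu.\tag{7}$$

We seek a Lorentz invariant $G=1+O(\varepsilon)$ in $\mathcal W[[\varepsilon]]$ such that

$$GH_-=H_+G,\qquad G^\dagger=G,\qquad GY=Y\quad\text{for every harmonic }Y.\tag{8}$$

By (7), $Gp_\mu$ will then commute with $H_+$. We build $G$ in a larger algebra, where $p^2$ has an invertible square root, and then show that it has no poles.

Let $\mathcal B$ be generated by $h$, $t^{\pm1}$ and a central element $c$, with $ht=t(h+1)$. Give it the involution $t^\dagger=t$, $h^\dagger=-h$, $c^\dagger=c$. For each $s\in\mathbb C$ it has a module $\mathcal M_s$, with basis $|r\rangle$ for $r\in s+\mathbb Z$ and

$$t|r\rangle=|r+1\rangle,\qquad h|r\rangle=r|r\rangle,\qquad c=s^2.$$

Let $\mathcal M_s^+$ be the span of the vectors $|s+1+2j\rangle$ with $j\ge0$. Let $\mathcal B_+$ be the subalgebra generated by $t^2$, $h$, $c$ and

$$\xi=t^{-2}\left[(h-1)^2-c\right].$$

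Identify $|s_l+1+2j\rangle$ with $(p^2)^jY$ for $Y\in\mathcal Y_l$. By (5), these four generators then act as $p^2$, $h$, $C$ and $-q^2$. Since $\mathcal F$ is faithful, this defines a homomorphism $\mathcal B_+\to\mathcal W$. It respects the involutions, and its image is Lorentz invariant.

We will use the following test: *an element $\sum_kt^{2k}y_k(h,c)$ that preserves $\mathcal M_s^+$ for every $s\in\mathbb C$ belongs to $\mathcal B_+$.* Indeed, the hypothesis gives $y_{-k}(s+1+2j,s^2)=0$ for all $s$ and all $0\le j<k$. So $y_{-k}$ is divisible by each of the distinct irreducible polynomials $(h-1-2j)^2-c$. The test follows from

$$\xi^k=t^{-2k}\prod_{j=0}^{k-1}\left[(h-1-2j)^2-c\right].$$

Now regard $H_\pm=t^2+\psi(h\pm\frac12)$ as elements of $\mathcal B[[\varepsilon]]$, where $H_-=tH_+t^{-1}$. The map $y(r)\mapsto y(r)+y(r+1)$ is a bijection on polynomials, and

$$t\cdot t^ky(h)+t^ky(h)\cdot t=t^{k+1}\left[y(h)+y(h+1)\right].$$

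Solving order by order, we find that $H_+$ has a unique square root $T=t+O(\varepsilon)$. It does not involve $c$, and it contains only odd powers of $t$.

Since $T$ reduces to $t$, there is a unique expansion $t=\sum_kT^kb_k(h)$. It is finite at each order in $\varepsilon$ and involves only odd $k$. Put

$$b(r,\tau)=\sum_kb_k(r)\tau^k=\tau+O(\varepsilon).$$

Then $|r+1\rangle=b(r,T)|r\rangle$. Apply this twice and compare with $|r+2\rangle=[T^2-\psi(r+\frac12)]|r\rangle$. The vectors $T^k|r\rangle$ are independent, so

$$b(r,\tau)\,b(r+1,\tau)=\tau^2-\psi\!\left(r+\tfrac12\right).\tag{9}$$

By the same bijection, (9) has only one solution of the form $\tau+O(\varepsilon)$. In particular, $b$ is real. The substitution $r\mapsto-r-1$ shows that $b(-r,\tau)$ also solves (9), because $\psi$ is even. Hence $b(r,\tau)=\tilde b(r^2,\tau)$, and we can define

$$G=\tilde b(c,T)\,t^{-1}.\tag{10}$$

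This element equals $1+O(\varepsilon)$ and contains only even powers of $t$. It satisfies $GH_-=H_+G$, since $t^{-1}H_-=H_+t^{-1}$ and $T$ commutes with $H_+$. Uniqueness of the square root gives $T^\dagger=tTt^{-1}$, so $G^\dagger=G$. Moreover, in $\mathcal M_s[[\varepsilon]]$,

$$G|s+1\rangle=b(s,T)|s\rangle=|s+1\rangle,\qquad GH_-^j|s+1\rangle=H_+^j|s+1\rangle.$$

The vectors $H_-^j|s+1\rangle$ form a topological basis of $\mathcal M_s^+[[\varepsilon]]$, so $G$ preserves this space. By the test, $G\in\mathcal B_+[[\varepsilon]]$. Its image in $\mathcal W[[\varepsilon]]$ satisfies (8).

It follows from (7) and (8) that

$$K_\psi=G^{-1/2}H_+G^{1/2},\qquad\Pi_\mu=G^{1/2}p_\mu G^{1/2}\tag{11}$$

are self-adjoint, and that $K_\psi$ commutes with $\Pi_\mu$ and $m_{\mu\nu}$. Thus every admissible $\psi$ gives a relativistic model.

We need two properties of this family. First, $G$ modulo $\varepsilon^n$ depends only on $\psi$ modulo $\varepsilon^n$. If $\psi'-\psi=\varepsilon^n\chi+O(\varepsilon^{n+1})$, the change in $G$ therefore contributes only a commutator with $p^2$ at order $\varepsilon^n$, and

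$$K_{\psi'}-K_\psi=\varepsilon^nV_\chi+O(\varepsilon^{n+1}),\qquad V_\chi=V_\chi^\dagger\simeq\chi\!\left(h+\tfrac12\right).\tag{12}$$

Second, approximate conservation laws can be made exact. Suppose that $Z$ commutes with $K_\psi$ modulo $\varepsilon^n$. Its leading coefficient lies in $\mathcal Z$, so by Lemma 1 it is the limit of a polynomial in $\Pi_\mu$ and $m_{\mu\nu}$. Subtract this polynomial, divide by $\varepsilon$, and repeat. After $n$ steps we obtain

$$Z=Z'+O(\varepsilon^n),\qquad[K_\psi,Z']=0.\tag{13}$$

The same procedure shows that $\Pi_\mu$ and $m_{\mu\nu}$ generate the whole centralizer of $K_\psi$, order by order.

Now let $H$ be any relativistic constraint. Assume that, after a unitary conjugation,

$$H=K_\psi+\varepsilon^nV+O(\varepsilon^{n+1}),\qquad V=V^\dagger\in\mathcal W.$$

This holds for $n=1$ with $\psi=0$. Let $Z$ be one of the charges (4), with limit $z$. It commutes with $K_\psi$ modulo $\varepsilon^n$, so (13) gives $Z=Z'+\varepsilon^nz'+O(\varepsilon^{n+1})$. The term of order $\varepsilon^n$ in $[H,Z]=0$ reads

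$$[V,z]+[p^2,z']=0.$$

Hence $V$ satisfies (6), and $V\simeq\chi(h+\frac12)$ by Lemma 2.

By (12), real even polynomials give self-adjoint classes modulo $[p^2,\mathcal W]$. Since $V$ is self-adjoint, uniqueness in Lemma 2 forces $\chi$ to be real. Therefore

$$H=K_{\psi+\varepsilon^n\chi}+i\varepsilon^n[p^2,w]+O(\varepsilon^{n+1}),$$

where $w$ can be taken self-adjoint. Conjugation by $\exp(i\varepsilon^nw)$ removes the commutator and completes the induction. Both $\psi$ and the product of the conjugations converge as formal series.

To prove uniqueness, suppose that $SK_\psi S^{-1}=K_{\psi'}$, with $S=1+O(\varepsilon)$ and $\psi'-\psi=\varepsilon^n\chi+O(\varepsilon^{n+1})$. Then $S$ commutes with $K_\psi$ modulo $\varepsilon^n$. By (13), $S=[1+\varepsilon^nw+O(\varepsilon^{n+1})]S'$, where $S'$ commutes with $K_\psi$. Thus $V_\chi=[w,p^2]\simeq0$, and Lemma 2 gives $\chi=0$.

Together with Lemma 3, this establishes our main result.

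**Theorem 1.** *Every relativistic model is equivalent to $(\mathcal W[[\varepsilon]],K_\psi)$ for exactly one admissible $\psi$. In the corresponding canonical variables, its conserved quantities are generated by $\Pi_\mu$ and $m_{\mu\nu}$. Conversely, every admissible $\psi$ is realized on every deformed canonical algebra.*

## 6 Deformed symmetry algebra

We now compute the algebra of the charges and determine when it can be made linear. Conjugating by $G^{1/2}$, we take $H=H_+$ and $P_\mu=Gp_\mu$.

Every vector of $\mathcal F[[\varepsilon]]$ is uniquely a sum of terms $g_Y(H)Y$, with $Y$ in a fixed basis of harmonic polynomials. An operator commuting with $H$ is thus determined by its action on harmonic polynomials. For $Y\in\mathcal Y_l$, the polynomial

$$Y_\mu=p_\mu Y-\frac{p^2}{2s}\partial_\mu Y$$

belongs to $\mathcal Y_{l+1}$.

Let $Q_\mu=p_\mu+O(\varepsilon)$ be any Lorentz vector commuting with $H$. For $d\ge4$, the product of the vector representation with $\mathcal Y_l$ contains $\mathcal Y_{l+1}$ once, $\mathcal Y_{l-1}$ once if $l\geq1$, and no other $\mathcal Y_{l'}$. Hence

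$$Q_\mu Y=\alpha_l(H)Y_\mu+\frac{\beta_l(H)}{2s}\partial_\mu Y,\tag{14}$$

where $\alpha_l(E)=1+O(\varepsilon)$ and $\beta_l(E)=E+O(\varepsilon)$.

For $Q=P$, use $p^2\partial_\mu Y=[H_--\psi(s-\frac12)]\partial_\mu Y$ together with (8). This gives

$$\alpha_l=1,\qquad\beta_l(E)=E-E_l,\qquad E_l=\psi\!\left(s_l-\tfrac12\right).\tag{15}$$

Fix $l\ge1$, and consider the vectors whose coefficients satisfy $g_Y(E_l)=0$ for all $Y$ of degree less than $l$. By (15), they form a subspace invariant under $P_\mu$ and $m_{\mu\nu}$, and hence under every conserved quantity. It contains $\mathcal Y_l$, so $\beta_l(E_l)=0$ for *every* $Q$. Setting $\theta_l=\alpha_{l-1}\beta_l$, we have

$$\theta_l(E_l)=0.\tag{16}$$

Applying (14) twice gives

$$Q_\mu Q_\nu Y=\theta_{l+1}(H)A_{\mu\nu}+\theta_l(H)B_{\mu\nu}+\dots,\qquad A_{\mu\nu}=\frac{\partial_\mu Y_\nu}{2s+2},\quad B_{\mu\nu}=\frac{(\partial_\nu Y)_\mu}{2s}.$$

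The omitted terms are multiples of $(Y_\nu)_\mu$ and $\partial_\mu\partial_\nu Y$. The undeformed case $Q=p$ shows that these two tensors are symmetric and traceless, and that $A+B$ is symmetric with trace $Y$. Directly,

$$B_{\mu\nu}-B_{\nu\mu}=-\frac{i}{2s}m_{\mu\nu}Y,\qquad B^\mu{}_\mu=\frac{l}{2s}Y.$$

Consequently, on $\mathcal Y_l$,

$$[Q_\mu,Q_\nu]=-i\,\frac{\theta_l(H)-\theta_{l+1}(H)}{2s}\,m_{\mu\nu},\qquad Q^2=\frac{l\,\theta_l(H)+(l+d-2)\,\theta_{l+1}(H)}{2s}.\tag{17}$$

For $l=0$ the terms containing $\theta_0$ are absent. Inserting (15) and returning to the self-adjoint variables, we find

$$[\Pi_\mu,\Pi_\nu]=-iF_\psi(C)\,m_{\mu\nu},\qquad K_\psi=\Pi^2+\Phi_\psi(C),\tag{18}$$

where

$$F_\psi(s^2)=\frac{\psi(s+\frac12)-\psi(s-\frac12)}{2s},\qquad\Phi_\psi(s^2)=\frac{\psi(s+\frac12)+\psi(s-\frac12)}2+\frac{d-2}2F_\psi(s^2).$$

For $\psi=\lambda u^2$ we get $F_\psi=\lambda$, which is the (anti-)de Sitter algebra. In that case $G=\sqrt{1-\lambda q^2}$, and $H_+$ is, up to a constant, the wave operator of constant curvature in embedding coordinates.

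In general (18) is nonlinear, but another choice of charges might be linear. Suppose that some choice spans a Lie algebra over $\mathbb R[[\varepsilon]]$. By Whitehead's lemmas, this algebra has a basis $M_{\mu\nu},Q_\mu$, with the same limits, in which $M$ obeys the Lorentz relations and $Q$ is a vector.

If $M=m+\varepsilon^nw+O(\varepsilon^{n+1})$, then $w$ is a Lorentz one-cocycle with values in $\mathcal Z$. This module is a sum of finite-dimensional ones, so $w=[m,z]$ for some $z\in\mathcal Z$. Extend $z$ to a conserved quantity $\tilde z$ and conjugate by $\exp(\varepsilon^n\tilde z)$. This removes $w$ and preserves $H$, so by iteration we may assume $M=m$.

Covariance now gives $[Q_\mu,Q_\nu]=-i\lambda m_{\mu\nu}$, with $\lambda\in\varepsilon\mathbb R[[\varepsilon]]$. In $d=4$ it also allows a multiple of the dual of $m$, but (17) excludes this term. Comparing with (17), we obtain $\theta_l-\theta_{l+1}=2s_l\lambda$ for $l\ge1$. Hence

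$$g(E)=\theta_l(E)+\lambda\left(s_l-\tfrac12\right)^2$$

is independent of $l$, and $g(E)=E+O(\varepsilon)$. Equations (16) and (17) give

$$g(\psi(u))=\lambda u^2,\qquad g(H)=Q^2+\Phi_{\lambda u^2}(C).\tag{19}$$

The first identity holds at the infinitely many points $u=s_l-\frac12$, and therefore identically. Thus $\psi(u)=f(\lambda u^2)$ with $f=g^{-1}$. If $\lambda\ne0$, then $f$ is real because $\psi$ is. If $\lambda=0$, then $\psi$ is constant and we may take $f(E)=E+\psi$.

Conversely, take any real $f(E)=E+O(\varepsilon)$. The constraint $f(K_{\lambda u^2})$ has the same charges as $K_{\lambda u^2}$, and they close a Lie algebra. For this model the second identity in (19) gives $g=f^{-1}$. The first then shows that its invariant is $\psi=f(\lambda u^2)$.

Next suppose only that there are commuting conserved charges $P_\mu$. By Lemma 3 we can take $p_\mu=P_\mu$, so that $H$ is a function of $p$. A correction $\varepsilon^nV(p)$ can be written as $\varepsilon^n[V(0)+p\cdot v(p)]$. Conjugation by

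$$\exp\left[-\tfrac i4\varepsilon^n(q\cdot v+v\cdot q)\right]$$

removes the nonconstant part and maps functions of $p$ to functions of $p$. Iterating gives $H=p^2+\text{const}$. Conversely, constant $\psi$ gives $G=1$ and $\Pi_\mu=p_\mu$.

Finally, suppose that $\varepsilon=\ell$ is the only dimensionful parameter in (3) and in $H$. The changes of variables in Section 4 can then be chosen dimensionally homogeneous. The coefficient of $\ell^n$ in $H$ has weight $n+2>0$, so it lies in $[p^2,\mathcal W]$ and is removed by a homogeneous conjugation. Iterating gives $H=p^2$.

We summarize these findings.

**Theorem 2.** *The charges of a relativistic model with invariant $\psi$ can be chosen to obey (18). Moreover:*

*(a) The translation charges can be chosen to commute if and only if $\psi$ is constant. The model is then the Minkowski model, up to a shift of $m_0^2$.*

*(b) The charges can be chosen to close a Lie algebra if and only if $\psi(u)=f(\lambda u^2)$ for some real $\lambda=O(\varepsilon)$ and real $f(E)=E+O(\varepsilon)$. The model is then equivalent to $f(K_{\lambda u^2})$.*

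*(c) A model whose only scale is $\ell$ is automatically relativistic, and has $\psi=0$.*

In case (b), the lowest-order nonconstant term of $\psi$, if there is one, is quadratic in $u$. So $\psi=\varepsilon\gamma u^4$, with $\gamma\ne0$, is not of Lie type. Its charges obey the cubic relation

$$[\Pi_\mu,\Pi_\nu]=-i\varepsilon\gamma\left(2C+\tfrac12\right)m_{\mu\nu},$$

which no change of variables or redefinition of the charges can linearize. The models $\psi=\varepsilon\gamma u^{2k}$, with $k\ge2$, form an infinite family of inequivalent examples.

## 7 Curved noncommutative spacetimes

So far the curvature has been one of the deformation parameters. We now hold it fixed and nonzero.

Let $X$ be the complex quadric obtained by complexifying de Sitter or anti-de Sitter spacetime. Let $\mathcal W_X$ be its algebra of algebraic differential operators, with the formal adjoint on the real spacetime as involution. Denote the wave operator by $\Box$ and the isometry generators by $J_{AB}$. Relativistic models are defined as in Section 2, with $\mathcal W_X$, $\Box$ and $J_{AB}$ in place of $\mathcal W$, $p^2$ and the Poincaré generators.

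For a smooth affine variety, the Hochschild cohomology of $\mathcal W_X$ is $H^\bullet(X,\mathbb C)$ [8, Proposition 2.3]. Our $X$ retracts onto $S^d$, so this cohomology vanishes in degrees one and two. Every deformed algebra is therefore isomorphic to $\mathcal W_X[[\varepsilon]]$, uniquely up to conjugation. Taking the real part of the trivializing cochain at each order makes the isomorphism respect the involution.

Under the semisimple isometry algebra, $\mathcal W_X$ is a sum of finite-dimensional modules. Its invariants are the polynomials in $\Box$, because the principal symbol of an invariant operator is a multiple of a power of the metric.

Assume inductively that $H=f(\Box)+\varepsilon^nV+O(\varepsilon^{n+1})$, with $f(E)=E+O(\varepsilon)$ real. Let $Z=\sum_k\varepsilon^kZ_k$ be a charge, with $Z_0=J_{AB}$. Modulo $\varepsilon^n$ it commutes with $f(\Box)$, and hence with $\Box$. So $Z_0,\dots,Z_{n-1}$ commute with $\Box$, and the term of order $\varepsilon^n$ in $[H,Z]=0$ is

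$$[V,J_{AB}]+[\Box,Z_n]=0.$$

The class of $V$ modulo $[\Box,\mathcal W_X]$ is thus invariant. Complete reducibility gives $V=\chi(\Box)+i[\Box,w]$, where we can take $\chi$ real and $w$ self-adjoint. We absorb $\varepsilon^n\chi$ into $f$ and conjugate by $\exp(i\varepsilon^nw)$, which completes the induction.

For uniqueness, suppose that $Sf(\Box)=f'(\Box)S$ with $S=1+O(\varepsilon)$. Projecting onto invariants replaces $S$ by an invertible function of $\Box$, so $f=f'$.

**Theorem 3.** *Every relativistic deformation of the scalar particle on de Sitter or anti-de Sitter spacetime is equivalent to $(\mathcal W_X[[\varepsilon]],f(\Box))$ for a unique real $f(E)=E+O(\varepsilon)$. In these variables the ordinary isometry generators are conserved, and the constraint is $\Box=f^{-1}(m_0^2)$.*

## 8 Discussion and comparison with other approaches

The theorem of [1] is recovered, as a statement about formal series, from Theorem 2(a). If the given charges obey the Poincaré relations, take $p=P$. Then $M-m$ is a function of $p$, and the cocycle argument of Section 6 removes it by conjugation with a function of $p$.

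Our results show which of the hypotheses in [1] matter for equivalence to the Minkowski model. The form (1) of the commutators plays no role. Lie closure is unnecessary if the translation charges commute, and both assumptions are unnecessary if $\ell$ is the only scale. In general, however, the conclusion fails, and (anti-)de Sitter spacetime is not the only alternative. The theorem of Levy-Nahas [9], used in [1], concerns Lie algebra deformations and cannot detect the other values of $\psi$.

Equation (18) also gives the general dispersion relation in terms of conserved charges:

$$\Pi^2=m_0^2-\Phi_\psi(C).$$

Any correction that cannot be transformed away is a function of the Lorentz Casimir. By Theorem 2(c), it requires a scale other than $\ell$, such as a cosmological constant.

Several special cases were known. The nonlinearity of the $\kappa$-Poincaré algebra can be removed by redefining its generators [10], and Borowiec and Pachoł extended this to the $\kappa$-deformed phase space [11]. Perturbative canonical realizations of curved Snyder models appear in [12]. Shabir, Marino and Faizal proved a nonperturbative one-particle equivalence, assuming that the deformed mass shell is globally linearizable [13]. Our results are perturbative, but assume neither linearizability nor a particular algebra.

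Relations like (18) have been studied as abstract algebras, by Quesne in three dimensions [14] and in the theory of infinitesimal Hecke algebras [15]. Hamiltonians of the form $p^2+F(q\cdot p)$ are known as generalized Zernike systems. Their classical superintegrability was proved in [16]. Quantum integrals deforming the squares of the momentum components were found in two dimensions, for $F$ of degree up to five, in [17].

To our knowledge, the intertwiner (10), the resulting conserved vector for every even $\psi$, and the proof that these models exhaust all possibilities are new. The cohomological tools behind Lemma 3 and Theorem 3 are standard.

## 9 Conclusions and outlook

We have classified the maximally symmetric formal deformations of a scalar relativistic particle, with no restriction on its phase-space commutators or on the algebra of its charges. Around flat spacetime, one even function is a complete invariant. Around a background of fixed nonzero curvature, only a relabelling of the mass remains.

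These statements hold to all orders, but we make no claim about convergence or operator domains at finite $\varepsilon$. Changes of variables are required to be polynomial at each order, and hence regular on the light cone. Without this requirement, curvature itself could be transformed away along with $\psi$. The classification also leaves open which operators are measured as positions and momenta, so it does not rule out effects in the original coordinates $\hat x^\mu$.

Particles with spin and systems of several particles are not covered. For the nonlinear models, the next question is whether their charges admit a consistent composition law.
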